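\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\widehat{\mathbb W}}
\newcommand{\ii}{\mathrm i}
\newcommand{\bp}{\bm p}
\newcommand{\bq}{\bm q}
\newcommand{\bu}{\bm u}
\newcommand{\bb}{\bm b}
\newcommand{\bl}{\bm\ell}
\newcommand{\bpsi}{\bm\psi}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
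\newcommand{\shexp}{\exp^{\sh}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Closed Formula for the Fourier--Laplace Transform\\ of the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the conditional Fourier--Laplace transform of the
time-augmented Brownian signature, in every dimension and at every level. It holds for
all purely imaginary arguments, and hence gives the characteristic function. It also
holds for all complex arguments satisfying an energy condition. Once graded by powers of
the noise intensity, the Riccati equation on the tensor algebra is triangular and can be
solved exactly in finite tensors. The resulting series for the transform diverges in
general. We prove that its Borel transform is entire and that its Borel sum is the
conditional transform at every time. This follows from a general theorem: small-noise
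expansions are Borel summable for Stratonovich equations with analytic vector fields of
bounded derivatives, with arbitrary drift and no nondegeneracy assumption. The theorem
also yields the characteristic function of the signature of any such diffusion. We deduce
existence and uniqueness for the linear and Riccati equations, and a convergent finite
approximation with a sharp rate. We also show that the usual level truncation of the
Riccati equation fails to converge to the transform, already for a quartic functional.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion with filtration $(\F_t)$. Let $\W_t$ be the
Stratonovich signature of $(r,W_r)_{r\le t}$, indexed by words in the letters $0$ (time)
and $1,\dots,d$. Given a finite linear combination $\bp$ of words, with complex
coefficients, our aim is to compute
\begin{equation}\label{eq:target}
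\E\big[\exp\br{\bp}{\W_T}\,\big|\,\F_t\big].
\end{equation}
For purely imaginary $\bp$, this is the conditional characteristic function of an
arbitrary finite family of iterated integrals. Formally, \eqref{eq:target} equals
$\br{\bu_t}{\W_t}=\exp\br{\bpsi_t}{\W_t}$, where $\bu$ and $\bpsi$ solve, for $\tau=1$,
the linear and Riccati equations
\begin{align}
\dot\bu_t+\bu_t|_0+\tau\mathscr A\bu_t&=0, &\bu_T&=\shexp(\bp),\label{eq:linear}\\
\dot\bpsi_t+\bpsi_t|_0+\tau\Big(\mathscr A\bpsi_t+\frac12\sum_{i=1}^d(\bpsi_t|_i)^{\sh2}\Big)&=0,
&\bpsi_T&=\bp.\label{eq:riccati}
\end{align}
Here $\sh$ is the shuffle product, $|_w$ is the right shift by the word $w$, and
$\mathscr A\bl=\frac12\sum_{i=1}^d\bl|_{ii}$. \citet*{AAS} made this rigorous for $d=1$,
locally in the case of $\bpsi$. They require $\bp$ to lie in a class $\mathcal B$ whose
leading terms have strictly negative real parts, which excludes the characteristic
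function. They also observed that the natural closed-form solution of \eqref{eq:linear}
diverges.

We keep the parameter $\tau$, which corresponds to replacing $W$ by $\sqrt\tau\,W$.
Substituting $\bpsi_t=\sum_k\tau^k\bpsi^{[k]}_t$ turns \eqref{eq:riccati} into a
triangular system. Each $\bpsi^{[k]}_t$ is a finite tensor, polynomial in $t$, obtained
from the previous ones by finitely many shifts, shuffles and integrations of polynomials.
Define $\bu^{[k]}_t$ and $\bb_t(s)$ by
\[
\sum_{k\ge0}\tau^k\bu^{[k]}_t=\shexp\Big(\sum_{k\ge0}\tau^k\bpsi^{[k]}_t\Big),
\qquad \bb_t(s)=\sum_{k\ge0}\frac{s^k}{k!}\,\bu^{[k]}_t,
\]
the first identity being one of formal series. Let $\mathcal C$ be the set of $\bp$ whose
real part, evaluated along Cameron--Martin paths $h$, is at most
$C_0+\frac\theta2\int|\dot h|^2$ for some $\theta<1$ (Definition~\ref{def:C}). It contains
$\mathcal B$ and every purely imaginary $\bp$. The first statement summarizes
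Theorems~\ref{thm:main} and~\ref{thm:equations}.

\textbf{Theorem 1.}
\textit{For every $d$ and every $\bp$, the series $\br{\bb_t(s)}{\X}$ converges for all
$s\in\C$ and all group-like $\X$. If $\bp\in\mathcal C$, then for every $t\in[0,T]$,
\begin{equation}\label{eq:formula}
\E\big[\exp\br{\bp}{\W_T}\,\big|\,\F_t\big]=\int_0^\infty e^{-s}\br{\bb_t(s)}{\W_t}\,ds
\qquad\text{a.s.}
\end{equation}
Moreover, $\int_0^\infty e^{-s}\bb_t(\tau s)\,ds$ is the only solution of
\eqref{eq:linear} in a class of Borel sums. As long as its constant term does not vanish,
its shuffle logarithm solves \eqref{eq:riccati}.}

Formula \eqref{eq:formula} uses a single deterministic family of coefficients. It needs
no stopping time, no recentering and no assumption on the zeros of the transform. For
example, if $Z$ is any iterated Stratonovich integral with $N\ge1$ Brownian differentials,
then
\begin{equation}\label{eq:homog}
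\E[e^{\ii\lambda Z}]=\int_0^\infty e^{-s}\sum_{j\ge0}
\frac{(\ii\lambda)^j\,\E[Z^j]}{j!\,\Gamma(1+jN/2)}\,s^{jN/2}\,ds,\qquad\lambda\in\R.
\end{equation}
The moments can be read from the expected signature. Thus \eqref{eq:homog} recovers the
law of $Z$ from its moments even when the moment problem is indeterminate, as it is for
$W_T^3$ \citep{Berg}.

The mechanism is not specific to Brownian motion. Consider
\begin{equation}\label{eq:sde}
dX^\tau_t=V_0(X^\tau_t)\,dt+\sqrt\tau\sum_{i=1}^dV_i(X^\tau_t)\circ dW^i_t,
\qquad X^\tau_0=x\in\R^n.
\end{equation}
The following is a special case of Theorem~\ref{thm:borel} and Corollary~\ref{cor:diff}.

\textbf{Theorem 2.}
\textit{Let $V_0,\dots,V_d$ be real-analytic, with bounded derivatives of every order at
least one. Then the expansion in powers of $\tau$ of the characteristic function of
$X^\tau_T$ is Borel summable to that characteristic function, for every $\tau>0$ and
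$T>0$. The same is true for the signature of $X^\tau$, truncated at any level.}

Finally we turn to finite approximations. Let $N$ be the largest number of Brownian
letters in a word of $\bp$, or $2$ if that is larger. The next statement combines
Theorem~\ref{thm:rate}, Proposition~\ref{prop:lower} and Theorem~\ref{thm:fail}.

\textbf{Theorem 3.}
\textit{For $\bp\in\mathcal C$, an explicit weighted sum of
$\br{\bu^{[0]}_t}{\W_t},\dots,\br{\bu^{[M]}_t}{\W_t}$ approximates \eqref{eq:target} with
error $O(\exp(-cM^{2/N}))$. The exponent $2/N$ is optimal among linear summation methods.
In contrast, there is no nonempty open set of $\lambda\in\C$ on which the level
truncations of \eqref{eq:riccati} converge to $\E[\exp(-\lambda W_1^4)]$.}

\subsection{Motivation and related literature}

Explicit characteristic functions of iterated integrals go back to the area formula of
\citet{Levy} and its extension by \citet{HS}. These concern quadratic functionals. At
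higher levels, \citet{CL} proved that the expected signature determines the law, through
a noncommutative characteristic function. \citet*{LNT} characterized the ordinary
characteristic function of the signature of a diffusion by a partial differential
equation, which they solve for the L\'evy area.

The affine approach is due to \citet*{CST}. Their transform formula assumes that suitable
solutions of the tensor equations exist, and they give sufficient conditions, such as
uniform ellipticity. \citet{AG} used truncations of the Riccati equation to price options
in signature volatility models. The work closest to ours is \citet{AAS}, described above,
together with its application to control in \citet{AAS2}. There the solution is defined
by an expectation. Here it is computed from $\bp$ by algebra and one scalar integral. Our
recursion for $\bpsi^{[k]}$ is related to the forest expansions of \citet*{FGR}.

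Small-noise expansions are classical as asymptotic series \citep{FW,Watanabe}. Borel
summability is known for the heat equation \citep*{LMS}. It is also known for small-time
and semiclassical expansions of Schr\"odinger operators with very regular potentials
\citep{Harge1,Harge2}, and for small-time expansions with additive noise and gradient
drift \citep{AS}. All these operators are elliptic. We know of no earlier result for
general degenerate diffusions with drift, a class that includes the time-augmented
signature.

Several of our tools have a history. Complex variance appears in \citet{Cameron} and
\citet{Nelson}, and Sobolev estimates for degenerate operators in \citet{OR}. The discs
$\{\Re(1/\tau)>c\}$ are those of Nevanlinna's criterion \citep{Sokal}. When $V_0=0$ and
the generator is self-adjoint, Theorem~\ref{thm:decomp} is close to known facts: the heat
semigroup is an average of wave propagators \citep{Kannai}, and these have finite speed
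\citep{Melrose}. The use of the Phragm\'en--Lindel\"of principle to relate Gaussian bounds
and finite speed is found in \citet{CS}. That route is not available with a drift, because
the semigroup is then not analytic in time in general. Lastly, \citet{Morris} observed
that polynomial truncations of renormalization group fixed points stop converging, and
explained this by complex singularities. Theorem~\ref{thm:fail} rests on the same
phenomenon.

\subsection{Strategy and implications}

Let $K_s$ be the set of points that the controlled version of \eqref{eq:sde} reaches at
time $T$ with energy at most $s$. The core of the paper is the identity
\begin{equation}\label{eq:polar}
\operatorname{Law}(X^\tau_T)=\int_0^\infty e^{-s}\,\nu_{\tau s}\,ds,
\end{equation}
where $\nu_s$ is a distribution of fixed finite order supported in the compact set $K_s$.
It is an exact counterpart of the Freidlin--Wentzell upper bound.

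There are three steps. An energy estimate, uniform on $\{\Re(1/\tau)\ge c\}$, continues
the law to complex $\tau$, and Laplace inversion in $1/\tau$ defines $\nu_s$. Large
deviations then locate the support of $\nu_s$. Finally, Duhamel's formula shows that
$\nu_s(F)$ is analytic in $s$ when the data are analytic. Since $\nu_s$ has compact
support, it can be applied term by term to the Taylor series of an entire function. The
same operation is illegitimate under the expectation, and this is why the closed form
diverges while its Borel transform converges.

One consequence is the characteristic function of the log-price in every signature
volatility model of finite degree, with any number of factors. Our assumptions do not
cover signature SDEs whose vector fields grow superlinearly.

\textbf{Outline.} Section~\ref{sec:ideas} illustrates \eqref{eq:polar} in two explicit
cases, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} proves
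Theorem~2, Section~\ref{sec:brownian} proves Theorem~1, and Section~\ref{sec:finite}
treats Theorem~3. Section~\ref{sec:vol} concerns volatility models. The failure of level
truncation is proved in Appendix~\ref{app}.

\section{Two explicit cases: the core idea}\label{sec:ideas}

We say that $\sum_ka_k$ has \emph{Borel sum} $a$ if three conditions hold. The series
$\sum_ka_ks^k/k!$ converges near $0$; it continues analytically along $[0,\infty)$ to a
function $B$; and $\int_0^\infty e^{-s}B(s)\,ds$ converges absolutely to $a$.

For one Gaussian variable, polar coordinates in the plane give
\[
\E[f(\sqrt\tau\,W_1)]=\int_0^\infty e^{-s}\nu_{\tau s}(f)\,ds,\qquad
\nu_s(f)=\frac1\pi\int_0^\pi f(\sqrt{2s}\cos\varphi)\,d\varphi .
\]
Take $f(y)=e^{-y^4}$. The moment series
$\sum_j\frac{(-1)^j(4j)!}{4^j\,j!\,(2j)!}\tau^{2j}$ diverges. Its Borel transform is
$\nu_s(f)$, which is entire in $s$ and bounded by one for $s\ge0$.

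Brownian paths have infinite energy, so there are no such polar coordinates on path
space. The identity survives if $\nu_s$ is allowed to be a distribution. For instance, the
L\'evy area of a planar $\sqrt\tau\,W$ on $[0,1]$ has characteristic function
\[
\frac1{\cosh(\lambda\tau/2)}=\frac4\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}
\int_0^\infty e^{-s}\cos\Big(\frac{\lambda\tau s}{(2k+1)\pi}\Big)ds .
\]
This points to a $\nu_s$ with masses $\frac2\pi\frac{(-1)^k}{2k+1}$ at the points
$\pm\frac{s}{(2k+1)\pi}$. Its total variation is infinite. But it is a distribution of
order one supported in $[-s/\pi,s/\pi]$, which is exactly the set of areas of paths with
energy at most $s$. Section~\ref{sec:general} shows that this picture is general.

\section{Preliminaries on signatures}\label{sec:prelim}

For a word $v$ we write $|v|$ for its length, $|v|_0$ for its number of zeros, and
$|v|_W=|v|-|v|_0$. The empty word is $\varnothing$. Formal series $\bl=\sum_v\bl^vv$ form
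the algebra $T((\C^{d+1}))$ under concatenation $\otimes$. Finite sums form the subalgebra
$T(\C^{d+1})$, and $\deg\bp$ is the maximal length of a word in $\bp$.

Let $G$ be the set of real group-like elements. These are the $\X$ with
$\X^\varnothing=1$ and $\br{v\sh w}{\X}=\X^v\X^w$ for all words $v,w$. Signatures belong
to $G$, and by Chen's identity they multiply under concatenation of paths. We set
\[
\br{\bl}{\X}=\sum_{j\ge0}\sum_{|v|=j}\bl^v\X^v,
\]
and write $\bl\in\mathcal A_\infty$ if the sum over $j$ converges absolutely for every
$\X\in G$. The right shift is $\bl|_w=\sum_v\bl^{vw}v$. For finite $\bp$ and any tensor
$y$, put $\bp|_y=\sum_wy^w\,\bp|_w$, so that $\br{\bp}{\X\otimes y}=\br{\bp|_y}{\X}$.

We use three standard facts; see \citet[Sections 3 and 5.1]{AAS}, where the size of the
alphabet plays no role.
\begin{itemize}
\item[(S1)] The shift by a letter is a derivation of the shuffle product.
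\item[(S2)] Let $\bq,\bq'$ be finite and $\bl=\shexp(\bq)\sh\bq'$. For $\X\in G$ and
$\varepsilon\in\C$, put $\X_\varepsilon=(\varepsilon^{|v|}\X^v)_v$. Then
\[
e^{\br{\bq}{\X_\varepsilon}}\br{\bq'}{\X_\varepsilon}
=\sum_j\varepsilon^j\sum_{|v|=j}\bl^v\X^v.
\]
In particular $\bl\in\mathcal A_\infty$, and
$\frac d{dr}\br{\bl}{\X\otimes e^{\otimes ri}}\big|_{r=0}=\br{\bl|_i}{\X}$ for each
letter $i$.
\item[(S3)] If $\bl\in\mathcal A_\infty$ and $\br{\bl}{\X}=0$ for all $\X\in G$, then
$\bl=0$.
\end{itemize}

\section{Borel summability of small-noise expansions}\label{sec:general}

In this section $V_0,\dots,V_d$ are smooth real vector fields on $\R^n$, identified with
first-order operators, and we assume that
\begin{equation}\label{eq:V}
\text{every derivative of order at least one of every $V_i$ is bounded.}
\end{equation}
The It\^o form of \eqref{eq:sde} has locally Lipschitz coefficients of linear growth, so
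$X^\tau$ is well defined. Its generator is
\[
L_\tau=V_0+\tau A,\qquad A=\frac12\sum_{i=1}^dV_i^2 .
\]
Let $\Phi_r$ be the flow of $V_0$, and put $\Theta_rf=f\circ\Phi_r$. For a
Cameron--Martin path $h$, let $x^h$ solve $\dot x^h=V_0(x^h)+\sum_{i\ge1}V_i(x^h)\dot h^i$
with $x^h_0=x$. Set
\[
I_t(h)=\frac12\int_0^t|\dot h_r|^2dr,\qquad K_{t,s}=\{x^h_t:\ I_t(h)\le s\}.
\]
The sets $K_{t,s}$ are compact and increase with $s$.

We fix $x$ and $T$. Constants $C$ may change from line to line, but do not depend on
$t\in[0,T]$ or $s\ge0$. By Gronwall's lemma, if $I_t(h)\le s$ then $x^h$ stays up to time
$t$ in the open centered ball of radius $\varrho_s=Ce^{C\sqrt s}$. We put
$m=\lfloor n/2\rfloor+1$, so that the Sobolev space $H^m$ embeds in the bounded continuous
functions. Test functions are complex-valued.

\subsection{Complex noise intensity}

\begin{lemma}\label{lem:complex}
For $f\in C_c^\infty(\R^n)$ and $t\le T$, the function $z\mapsto\E[f(X^{1/z}_t)]$, $z>0$,
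has a holomorphic extension $g_t(z;f)$ to $\{\Re z>0\}$. This extension is continuous in
$t$ and satisfies
\[
|g_t(z;f)|\le Ce^{C/\Re z}\|f\|_{H^m}.
\]
\end{lemma}

\begin{proof}
Assume first that the $V_i$ have compact support. Let $(\cdot,\cdot)_k$ be the inner
product of $H^k$, $k\ge1$. For $|\alpha|\le k$, the commutator $[\partial^\alpha,V_i]$ has
order at most $k$, and its coefficients are derivatives of $V_i$ of orders $1,\dots,k$.
Integration by parts therefore gives
\begin{equation}\label{eq:skew}
|(V_iv,v')_k+(v,V_iv')_k|\le\kappa_k\|v\|_k\|v'\|_k,\qquad v,v'\in\textstyle\bigcap_jH^j,
\end{equation}
where $\kappa_k$ depends only on $n$, $k$ and bounds for those derivatives. Applying this
to the pair $(V_iv,v)$, we get
\[
\big|(V_i^2v,v)_k+\|V_iv\|_k^2\big|\le\kappa_k\|V_iv\|_k\|v\|_k.
\]
Let $\tau=1/z$ with $\Re z>0$. Then $|\tau|^2/\Re\tau=1/\Re z$, and so
\begin{equation}\label{eq:energy}
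2\Re(L_\tau v,v)_k\le\kappa_k\|v\|_k^2+\sum_{i=1}^d
\Big(\kappa_k|\tau|\|V_iv\|_k\|v\|_k-\Re\tau\,\|V_iv\|_k^2\Big)
\le\Big(\kappa_k+\frac{d\kappa_k^2}{4\Re z}\Big)\|v\|_k^2 .
\end{equation}

Let $J$ be the Fourier multiplier with symbol $1_{\{|\xi|\le R\}}$. It is an orthogonal
projection in every $H^k$, and $JL_\tau J$ is bounded. Hence $v_t=\exp(tJL_\tau J)Jf$ is
entire in $\tau$. Since $Jv_t=v_t$, estimate \eqref{eq:energy} gives
$\|v_t\|_k\le C_ke^{C_k/\Re z}\|f\|_k$ for every $k$, uniformly in $R$. For real
$\tau>0$, It\^o's formula gives
\[
\E[(Jf)(X^\tau_t)]-v_t(x)=\int_0^t\E\big[\big((1-J)L_\tau v_{t-r}\big)(X^\tau_r)\big]dr .
\]
The integrand is bounded by $C_\tau R^{-1}\|v_{t-r}\|_{m+3}$, and $Jf\to f$ uniformly.
Thus $v_t(x)\to\E[f(X^\tau_t)]$ as $R\to\infty$. Vitali's theorem now provides the
extension and the bound. The constant depends on the fields only through $\kappa_m$.

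In general, replace $V_i$ by $\chi(\cdot/R)V_i$, where $\chi\in C_c^\infty$ equals one
near $0$. The $V_i$ grow at most linearly, so the constants $\kappa_m$ of the new fields
are bounded uniformly in $R\ge1$. The new process agrees with $X^\tau$ on $[0,T]$ with
probability tending to one. Vitali's theorem applies again. Continuity in $t$ is clear for
real $z$, and follows for complex $z$ by the same theorem.
\end{proof}

\begin{remark}
It matters that the Stratonovich drift is held fixed as $\tau$ varies. The It\^o pair
$(\sqrt\tau\,W_1,\tau\int_0^1W\,dW)$ lives on the parabola $2y_2=y_1^2-\tau$. This curve
moves with $\tau$, so the law of the pair is not analytic in $\tau$.
\end{remark}

\subsection{Decomposition of the law along energy levels}

\begin{theorem}\label{thm:decomp}
There are distributions $\nu_{t,s}$ on $\R^n$, weakly continuous in
$(t,s)\in[0,T]\times[0,\infty)$, with the following properties.
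\begin{enumerate}
\item For all $f\in C_c^\infty$ and $\tau>0$,
\begin{equation}\label{eq:decomp}
\E[f(X^\tau_t)]=\int_0^\infty e^{-s}\nu_{t,\tau s}(f)\,ds .
\end{equation}
\item The support of $\nu_{t,s}$ lies in $K_{t,s}$, and
$|\nu_{t,s}(f)|\le Ce^{C\sqrt s}\|f\|_{C^{m+2}}$.
\item For every $F\in C^\infty(\R^n)$,
\begin{equation}\label{eq:duhamel}
\nu_{t,s}(F)=\Theta_tF(x)+\int_0^s\!\!\int_0^t\nu_{r,\sigma}(A\Theta_{t-r}F)\,dr\,d\sigma .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: construction.} Let $f$ be supported in the centered ball of radius
$\varrho\ge1$. It\^o's formula for $r\mapsto\Theta_{t-r}f(X^\tau_r)$ gives
\begin{equation}\label{eq:duhamelz}
g_t(z;f)-\Theta_tf(x)=\frac1z\int_0^tg_r(z;A\Theta_{t-r}f)\,dr
\end{equation}
for $z>0$, and hence for $\Re z>0$. For $|r|\le T$, the maps $\Phi_r$ have bounded
derivatives of every positive order. The coefficients of $A$ and their derivatives grow at
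most quadratically. Therefore $\|A\Theta_rf\|_{H^m}\le C\varrho^{2+n/2}\|f\|_{C^{m+2}}$.
By Lemma~\ref{lem:complex}, the function $\gamma(z)=(g_t(z;f)-\Theta_tf(x))/z$ satisfies
\[
|\gamma(z)|\le C|z|^{-2}e^{C/\Re z}\varrho^{2+n/2}\|f\|_{C^{m+2}}.
\]
Define
\[
\nu_{t,s}(f)=\Theta_tf(x)+\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}e^{sz}\gamma(z)\,dz .
\]
The integral converges absolutely and is continuous in $(t,s)$. By Cauchy's theorem it is
independent of $c>0$ and vanishes for $s\le0$. By Fourier inversion its Laplace transform
is $\gamma$. Thus
\begin{equation}\label{eq:laplace}
g_t(z;f)=z\int_0^\infty e^{-sz}\nu_{t,s}(f)\,ds,
\end{equation}
which is \eqref{eq:decomp}. The choice $c=(1+s)^{-1/2}$ gives
\begin{equation}\label{eq:prelim}
|\nu_{t,s}(f)|\le Ce^{C\sqrt s}\varrho^{2+n/2}\|f\|_{C^{m+2}} .
\end{equation}

\emph{Step 2: support.} We use the Freidlin--Wentzell upper bound
\citep[Chapter 19]{FV}. It states that, for smooth fields which are bounded together with
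their derivatives, and for closed $\Gamma\subset C([0,t],\R^n)$,
\[
\limsup_{\tau\to0}\tau\log\mathbb P(X^\tau\in\Gamma)\le-\inf\{I_t(h):x^h\in\Gamma\}.
\]
Since $\nu_{t,0}$ is the Dirac mass at $\Phi_t(x)$, we may assume $s>0$. Let the support
of $f$ be disjoint from $K_{t,s}$. Cut off the fields outside the ball of radius
$\varrho_s$. Let $\Gamma$ be the set of paths that end in the support of $f$ or leave the
open ball. It contains no $x^h$ with $I_t(h)\le s$. Hence, for each $s'\in(0,s)$, we have
$|g_t(z;f)|\le e^{-s'z}$ for all large real $z$.

The function
\[
\Psi(z)=\int_0^{s'}e^{z(s'-\sigma)}\nu_{t,\sigma}(f)\,d\sigma
\]
is entire of exponential type and bounded on $\{\Re z\le0\}$. By \eqref{eq:laplace},
\[
\Psi(z)=\frac{e^{s'z}g_t(z;f)}z-\int_{s'}^\infty e^{-z(\sigma-s')}\nu_{t,\sigma}(f)\,d\sigma,
\qquad z>0,
\]
so $\Psi$ is also bounded on the positive axis. The Phragm\'en--Lindel\"of principle in
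the two right quadrants shows that $\Psi$ is bounded. It is therefore constant, and it
tends to $0$ at $-\infty$. Hence $\nu_{t,\sigma}(f)=0$ for $\sigma\le s'$, and by
continuity for $\sigma=s$.

\emph{Step 3: conclusion.} By Step 2 we may multiply $f$ by $\chi(\cdot/\varrho_s)$,
where $\chi\in C_c^\infty$ equals one near the closed unit ball. Then \eqref{eq:prelim}
gives the bound in the second point. For $F\in C_c^\infty$, the two sides of
\eqref{eq:duhamel} have the same Laplace transform in $s$, by \eqref{eq:duhamelz} and
\eqref{eq:laplace}. For general $F$, neither side changes when $F$ is multiplied by a
cutoff equal to one on a large ball.
\end{proof}

\subsection{Exponential test functions}

Call a smooth function $P$ \emph{moderate} if for every multi-index $\alpha$ there is $C$
such that $|\partial^\alpha P|\le Ce^{C\sqrt s}$ within distance one of $K_{t,s}$, for
all $t\le T$ and $s\ge0$. Polynomials are moderate.

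\begin{proposition}\label{prop:exp}
Fix $t\le T$ and $\tau>0$.
\begin{enumerate}
\item Almost surely, $\operatorname{dist}(X^\tau_t,K_{t,j})\le e^{-\sqrt j}$ for all
large integers $j$.
\item Let $F=Qe^P$ with $P,Q$ moderate. Suppose that $\Re P\le C_0+\theta s$ on
$K_{t,s}$ for all $s\ge0$, where $\theta\ge0$. Then
\[
|\nu_{t,s}(F)|\le Ce^{\theta s+C\sqrt s},
\]
where $C$ depends on $t$ only through $C_0$ and $\theta$. If $\tau\theta<1$, then
$F(X^\tau_t)$ is integrable and \eqref{eq:decomp} holds for $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\ge1$ put $\delta_j=e^{-a\sqrt j}$. We take $a\ge1$ so large that
$\delta_j|\nabla P|$ is bounded within distance one of $K_{t,j}$, uniformly in $j$. (For
the first point, take $P=0$.) By mollification there are smooth $\chi_j$ with values in
$[0,1]$, equal to one near $K_{t,j}$, supported within distance $\delta_j$ of $K_{t,j}$,
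and such that $|\partial^\alpha\chi_j|\le C_\alpha\delta_j^{-|\alpha|}$.

Let $f\in C_c^\infty$ be nonnegative. Since $f(1-\chi_j)$ vanishes near $K_{t,j}$,
Theorem~\ref{thm:decomp} gives
\[
\E\big[\big(f(1-\chi_j)\big)(X^\tau_t)\big]
\le C_f\,\delta_j^{-m-2}\int_{j/\tau}^\infty e^{-s+C\sqrt{\tau s}}\,ds .
\]
This is summable in $j$. As $f$ is arbitrary, $\chi_j(X^\tau_t)\to1$ almost surely. This
proves the first point.

Put $\phi_j=\chi_j\prod_{k<j}(1-\chi_k)$, so that
$\sum_{k\le j}\phi_k=1-\prod_{k\le j}(1-\chi_k)$. This sum equals one near $K_{t,j}$, and
$\sum_j\phi_j(X^\tau_t)=1$ almost surely. On the support of $\phi_j$ we have
$\Re P\le C+\theta j$. Leibniz's rule gives $\|\phi_j\|_{C^{m+2}}\le C(j/\delta_j)^{m+2}$,
and therefore
\[
\|\phi_jF\|_{C^{m+2}}\le Ce^{\theta j+C\sqrt j}.
\]
For $j>s+1$, the function $\phi_j$ vanishes near $K_{t,j-1}\supset K_{t,s}$. Hence
\[
\nu_{t,s}(F)=\sum_{j\le s+1}\nu_{t,s}(\phi_jF),\qquad
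\sum_j|\nu_{t,s}(\phi_jF)|\le Ce^{\theta s+C\sqrt s}.
\]
If $\tau\theta<1$, we may therefore sum \eqref{eq:decomp} over the functions $\phi_jF$:
\[
\sum_j\E[(\phi_jF)(X^\tau_t)]=\int_0^\infty e^{-s}\nu_{t,\tau s}(F)\,ds .
\]
The same identity holds for $(1+|Q|^2)e^{\Re P}$, which dominates $|F|$. Monotone
convergence shows that this function is integrable. Dominated convergence then identifies
the left-hand side with $\E[F(X^\tau_t)]$.
\end{proof}

\subsection{Analyticity in the energy variable}

The coefficients of the small-noise expansion of $\E[F(X^\tau_t)]$ are
$\alpha_{t,0}(F)=\Theta_tF(x)$ and
\begin{equation}\label{eq:dyson}
\alpha_{t,k}(F)=\int_{0<r_1<\dots<r_k<t}
\big(\Theta_{r_1}A\,\Theta_{r_2-r_1}A\cdots A\,\Theta_{t-r_k}F\big)(x)\,dr .
\end{equation}

\begin{theorem}\label{thm:borel}
Assume \eqref{eq:V}, and let $V_0,\dots,V_d$ and $F$ be real-analytic. Then
$s\mapsto\nu_{t,s}(F)$ is real-analytic on $[0,\infty)$, and its Taylor series at $0$ is
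$\sum_k\alpha_{t,k}(F)s^k/k!$. If moreover $F=Qe^P$ is as in Proposition~\ref{prop:exp}
and $\tau\theta<1$, then $\sum_k\alpha_{t,k}(F)\tau^k$ has Borel sum $\E[F(X^\tau_t)]$.
\end{theorem}

\begin{proof}
Iterating \eqref{eq:duhamel} shows that $\nu_{t,s}(F)$ is smooth in $s$, with
\begin{equation}\label{eq:derivs}
\partial_s^k\nu_{t,s}(F)=\int_{0<r_1<\dots<r_k<t}
\nu_{r_1,s}\big(A\,\Theta_{r_2-r_1}A\cdots A\,\Theta_{t-r_k}F\big)\,dr .
\end{equation}
At $s=0$ this is \eqref{eq:dyson}. With $A_r=\Theta_rA\Theta_{-r}$, the argument of
$\nu_{r_1,s}$ equals $\Theta_{-r_1}A_{r_1}\cdots A_{r_k}\Theta_tF$.

Fix $S>0$. By Theorem~\ref{thm:decomp} there is a closed ball $B$ such that
\[
|\nu_{r,s}(\Theta_{-r}f)|\le C_S\|f\|_{C^{m+2}(B)},\qquad f\in C^\infty,\ r\le T,\ s\le S.
\]
The flow $\Phi_r(y)$ is jointly analytic in $(r,y)$. By compactness, there is
$\eta\in(0,1)$ such that $\Theta_tF$ and the coefficients of the second-order operators
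$A_r$, $0\le r\le T$, are holomorphic and uniformly bounded on the complex
$2\eta$-neighborhood of $B$. Apply Cauchy's inequalities $k$ times, shrinking the
neighborhood by $\eta/k$ each time. This bounds $A_{r_1}\cdots A_{r_k}\Theta_tF$ by
$C_S^{k+1}k^{2k}$ on the $\eta$-neighborhood of $B$, and hence in $C^{m+2}(B)$.

The simplex in \eqref{eq:derivs} has volume $t^k/k!$, and $k^{2k}\le e^{2k}(k!)^2$. Thus
$|\partial_s^k\nu_{t,s}(F)|\le C_S^{k+1}k!$ on $[0,S]$, which proves analyticity. The
last assertion follows from Proposition~\ref{prop:exp}.
\end{proof}

\subsection{Signatures of analytic diffusions}

Write $S_t(\cdot)$ for the signature on $[0,t]$ of a path in $\R^n$, truncated at a fixed
level. Time may be one of the coordinates of the path. The pair $(X^\tau_t,S_t(X^\tau))$
solves \eqref{eq:sde} with the fields $(V_i(y),S\otimes V_i(y))$. These need not satisfy
\eqref{eq:V}, but a change of variables removes the difficulty.

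\begin{corollary}\label{cor:diff}
Let $V_0,\dots,V_d$ be real-analytic and satisfy \eqref{eq:V}. Let $\bp\in T(\C^n)$ and
$\theta\ge0$ satisfy
\[
\Re\br{\bp}{S_T(x^h)}\le C_0+\theta I_T(h)\quad\text{for all }h.
\]
Let $a_k$ be the coefficients \eqref{eq:dyson} at time $T$ for the above pair and
$F=\exp\br{\bp}{\cdot}$. If $\tau\theta<1$, then $\sum_ka_k\tau^k$ has Borel sum
$\E[\exp\br{\bp}{S_T(X^\tau)}]$. For purely imaginary $\bp$, this holds for all $\tau>0$.
\end{corollary}

\begin{proof}
Put $\lambda(y)=(1+|y|^2)^{1/2}$ and $Z^w=\lambda(y)^{-|w|}S^w$. In the variables $(y,Z)$
the fields become $(V_i(y),M_i(y)Z)$, where $(M_iZ)^\varnothing=0$ and
\[
(M_i(y)Z)^{wj}=\frac{V_i^j(y)}{\lambda(y)}Z^w-|wj|\,\frac{y\cdot V_i(y)}{\lambda(y)^2}Z^{wj}.
\]
The matrices $M_i$ are analytic, and bounded together with all their derivatives. Since
$Z^\varnothing=1$, we can write $Z=e^\rho\omega$ with $\rho\in\R$ and $|\omega|=1$. The
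map $(y,S)\mapsto(y,\rho,\omega)$ sends the original fields to
\[
\widetilde V_i=\Big(V_i(y),\ e^{1-|\omega|^2}\,\omega\cdot M_i\omega,\
e^{1-|\omega|^2}\big(M_i\omega-(\omega\cdot M_i\omega)\,\omega\big)\Big).
\]
This formula defines analytic fields on the whole Euclidean space of triples
$(y,\rho,\omega)$, and they satisfy \eqref{eq:V}. By the chain rule, the map carries the
diffusion and the controlled paths to those of the $\widetilde V_i$. It also preserves the
coefficients \eqref{eq:dyson}.

The exponent becomes the analytic function
$P=e^\rho\sum_w\bp^w\lambda(y)^{|w|}\omega^w$. The $\rho$-components of the
$\widetilde V_i$ are bounded, so $|\rho|\le C(1+\sqrt s)$ along paths of energy at most
$s$. Hence $P$ is moderate, and Theorem~\ref{thm:borel} applies.
\end{proof}

\section{The Brownian signature: closed formula, linear and Riccati equations}
\label{sec:brownian}

For Brownian motion, scaling makes the Borel transform entire. No analytic continuation
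is needed, and the formula becomes fully explicit.

\subsection{The class of admissible coefficients}

\begin{definition}\label{def:C}
For a Cameron--Martin path $h$ in $\R^d$, let $\widehat{\mathbb H}_t$ be the signature of
$(r,h_r)_{r\le t}$. We say that $\bp\in T(\C^{d+1})$ belongs to $\mathcal C$ if there are
$C_0$ and $\theta\in[0,1)$ such that
\[
\Re\br{\bp}{\widehat{\mathbb H}_t}\le C_0+\theta I_t(h)
\qquad\text{for all $h$ and all $t\le T$.}
\]
\end{definition}

Purely imaginary coefficients satisfy this with $\theta=0$. So does the class
$\mathcal B$, by \citet[Proposition 4.3]{AAS}. The value $\theta=1$ cannot be allowed:
the functional $W_T^2/(2T)$ satisfies the inequality with $\theta=1$, and its exponential
is not integrable.

\begin{remark}
For any finite $\bp$ and $\varepsilon>0$, the coefficient
$\bp-\varepsilon(\Re\bp)^{\sh2}$ belongs to $\mathcal C$. By dominated convergence,
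\eqref{eq:target} is therefore a limit of expressions \eqref{eq:formula} whenever
$\exp\br{\bp}{\W_T}$ is integrable.
\end{remark}

\subsection{The graded Riccati equation and its Borel sum}

Fix $\bp\in T(\C^{d+1})$, and let $e_r=e^{\otimes r0}$ be the signature of the path that
moves only in time, for a duration $r$. Define $\bpsi^{[0]}_t=\bp|_{e_{T-t}}$ and, for
$k\ge1$,
\begin{equation}\label{eq:graded}
\bpsi^{[k]}_t=\int_t^T\Big(\mathscr A\bpsi^{[k-1]}_r
+\frac12\sum_{i=1}^d\sum_{j+l=k-1}\bpsi^{[j]}_r|_i\sh\bpsi^{[l]}_r|_i\Big)\Big|_{e_{r-t}}dr .
\end{equation}
These are finite tensors, polynomial in $t$. Differentiation shows that
$\sum_k\tau^k\bpsi^{[k]}$ solves \eqref{eq:riccati} as a formal series. The coefficients
of its shuffle exponential are
\begin{equation}\label{eq:uk}
\bu^{[0]}_t=\shexp(\bpsi^{[0]}_t),\qquad
\bu^{[k]}_t=\frac1k\sum_{j=1}^kj\,\bpsi^{[j]}_t\sh\bu^{[k-j]}_t .
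\end{equation}
Each $\bu^{[k]}_t$ is of the form considered in (S2), so the numbers
$\br{\bu^{[k]}_t}{\X}$ obey the scalar version of \eqref{eq:uk}. By (S1), with the
convention $\bu^{[-1]}=0$,
\begin{equation}\label{eq:ukode}
\dot\bu^{[k]}_t+\bu^{[k]}_t|_0+\mathscr A\bu^{[k-1]}_t=0,\qquad
\bu^{[k]}_T=1_{\{k=0\}}\shexp(\bp).
\end{equation}
Finally, let $\mathscr L_{j,k}$ be the coefficient of $\tau^k$ in the $j$-th power of the
operator $\bl\mapsto\bl|_0+\tau\mathscr A\bl$.

\begin{theorem}\label{thm:main}
Let $\bp\in T(\C^{d+1})$ and $t\in[0,T]$.
\begin{enumerate}
\item For every $s\in\C$, the series $\bb_t(s)=\sum_k\bu^{[k]}_ts^k/k!$ converges
coordinatewise to an element of $\mathcal A_\infty$, and
\[
\br{\bb_t(s)}{\X}=\sum_{k\ge0}\frac{s^k}{k!}\br{\bu^{[k]}_t}{\X},\qquad\X\in G .
\]
\item The coordinates of $\bb_t(s)$ are entire in $(t,s)$, and
\begin{equation}\label{eq:closed}
\bb_t(s)=\sum_{j\ge0}\frac{(T-t)^j}{j!}\sum_{k=0}^j\frac{s^k}{k!}\,\mathscr L_{j,k}\shexp(\bp).
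\end{equation}
\item If $\bp\in\mathcal C$, then $\exp\br{\bp}{\W_T}$ is integrable and
\eqref{eq:formula} holds. For every $\theta'\in(\theta,1)$, almost surely,
$\br{\bb_t(s)}{\W_t}=O(e^{\theta's})$ as $s\to+\infty$.
\end{enumerate}
\end{theorem}

Without the factor $s^k/k!$, formula \eqref{eq:closed} is the divergent operator
exponential of \citet[Section 5.2]{AAS}.

\begin{proof}
Let $n_0=\max(1,\deg\bp)$. Let $E$ be the affine space of real tensors $y$, truncated at
level $n_0$, with $y^\varnothing=1$. We apply Section~\ref{sec:general} on $E$, with
$x=\varnothing$ and the affine fields $V_i(y)=y\otimes i$. Then $X^\tau_t$ is the
truncated signature of $(r,\sqrt\tau\,W_r)_{r\le t}$. The horizon in
Section~\ref{sec:general} is arbitrary and \eqref{eq:decomp} determines $\nu_{t,s}$, so
these distributions are defined for all $t\ge0$.

\emph{Step 1: scaling.} Put $(\Delta_{a,c}y)^w=a^{|w|_0}c^{|w|_W}y^w$. For $t,s,\tau>0$
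and either sign, $X^{s\tau}_t$ has the law of $\Delta_{t,\pm\sqrt{ts}}X^\tau_1$. By
\eqref{eq:decomp} and injectivity of the Laplace transform,
\begin{equation}\label{eq:scaling}
\nu_{t,s}(F)=\nu_{1,1}\big(F\circ\Delta_{t,\pm\sqrt{ts}}\big),\qquad F\in C^\infty(E).
\end{equation}
By continuity this also holds when $ts=0$. Now let $F$ be entire. Since $\nu_{1,1}$ has
compact support, the function $(a,c)\mapsto\nu_{1,1}(F\circ\Delta_{a,c})$ is entire. It is
even in $c$ by \eqref{eq:scaling}. Thus \eqref{eq:scaling} extends $\nu_{t,s}(F)$ to an
entire function of $(t,s)$. If $F$ is jointly entire in an additional parameter, so is
this extension. For $t\ge0$, its Taylor series in $s$ is given by
Theorem~\ref{thm:borel}.

\emph{Step 2: identification of the coefficients.} For $\X\in G$ put
$F_\X(y)=\exp\br{\bp}{\X\otimes y}$. We claim that
\begin{equation}\label{eq:ident}
\alpha_{T-t,k}(F_\X)=\br{\bu^{[k]}_t}{\X}.
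\end{equation}
The operators $\Theta_r$ and $V_i$ are defined by right multiplication by elements
$e^{\otimes ri}$. They therefore act on functions on $G$, and they commute with left
multiplication and with truncation. Put $a_k(t,\X)=\br{\bu^{[k]}_t}{\X}$. By (S2) and
\eqref{eq:ukode}, we have $\partial_ta_k+V_0a_k+Aa_{k-1}=0$. Integrating along the flow
of $V_0$ gives
\[
a_0(t,\cdot)=\Theta_{T-t}F_\varnothing,\qquad
a_k(t,\cdot)=\int_t^T\Theta_{r-t}A\,a_{k-1}(r,\cdot)\,dr .
\]
Iterating this recursion gives \eqref{eq:dyson} for $F_\varnothing$, evaluated at $\X$
instead of $\varnothing$. Left invariance yields \eqref{eq:ident}.

Let $\bm\xi(y)=\shexp(\bp|_y)$. Its coordinates have the form $Q_v(y)e^{\br{\bp}{y}}$,
where the $Q_v$ are polynomials. Put $\bm\beta_t(s)=\nu_{T-t,s}(\bm\xi)$, coordinatewise.
By (S2),
\[
F_{\X_\varepsilon}(y)=\sum_j\varepsilon^j\sum_{|v|=j}\bm\xi^v(y)\X^v.
\]
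Hence the coefficient of $\varepsilon^j$ in the entire function
$(\varepsilon,s)\mapsto\nu_{T-t,s}(F_{\X_\varepsilon})$ is
$\sum_{|v|=j}\bm\beta^v_t(s)\X^v$. It follows that $\bm\beta_t(s)$ and
$\partial_s^k\bm\beta_t(0)$ belong to $\mathcal A_\infty$, with
\begin{equation}\label{eq:pairing}
\br{\bm\beta_t(s)}{\X}=\nu_{T-t,s}(F_\X),\qquad
\br{\partial_s^k\bm\beta_t(0)}{\X}=\alpha_{T-t,k}(F_\X).
\end{equation}
By \eqref{eq:ident} and (S3), $\partial_s^k\bm\beta_t(0)=\bu^{[k]}_t$. Thus
$\bm\beta=\bb$, which proves the first point and shows that $\bb$ is entire in $(t,s)$.

Comparing Taylor coefficients in $s$, we deduce from \eqref{eq:ukode} that
\begin{equation}\label{eq:goursat}
\partial_t\bb_t(s)+\bb_t(s)|_0+\int_0^s\mathscr A\bb_t(\sigma)\,d\sigma=0,
\qquad\bb_T(s)=\shexp(\bp).
\end{equation}
This equation determines all $t$-derivatives of $\bb$ at $t=T$. Taylor's formula then
gives \eqref{eq:closed}.

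\emph{Step 3: the transform.} Let $\bp\in\mathcal C$. Proposition~\ref{prop:exp} shows
that $\exp\br{\bp}{\W_T}$ is integrable. By Chen's identity and independence of
increments, \eqref{eq:target} equals $\E[F_\X(X^1_{T-t})]$ evaluated at $\X=\W_t$. It
remains to check the hypothesis of Proposition~\ref{prop:exp} for $F_\X$.

Choose $\varepsilon>0$ with $\theta(1+\varepsilon)<\theta'$. Fix a realization $\X=\W_t$
whose truncation satisfies the first point of that proposition. Let $y\in K_{T-t,s}$, so
that $|y|\le C(1+s)^{n_0}$, and put $j=\lceil\varepsilon s\rceil$. For large $s$, there is
$y'\in K_{t,j}$ within distance $e^{-\sqrt j}$ of the truncation of $\X$. Concatenating
paths gives $y'\otimes y\in K_{T,j+s}$. Hence
\[
\Re\br{\bp}{\X\otimes y}\le C_0+\theta(j+s)+Ce^{-\sqrt j}(1+s)^{n_0}
\le C_\X+\theta(1+\varepsilon)s .
\]
For bounded $s$, the final bound holds by compactness. Proposition~\ref{prop:exp} and
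\eqref{eq:pairing} now give the third point.
\end{proof}

\begin{example}
Let $Z=\W_T^w$ with $|w|_W=N\ge1$, and put $f_j(y)=(y^w)^j$. By \eqref{eq:scaling} and
Proposition~\ref{prop:exp},
\[
\nu_{T,s}(f_j)=s^{jN/2}\nu_{T,1}(f_j),\qquad\E[Z^j]=\Gamma(1+jN/2)\,\nu_{T,1}(f_j).
\]
Applying $\nu_{T,s}$ term by term to $\sum_j(\ii\lambda)^jf_j/j!$ proves
\eqref{eq:homog}.
\end{example}

\subsection{Linear and Riccati equations: existence and uniqueness}

Solutions of \eqref{eq:linear} and \eqref{eq:riccati} are understood coordinatewise. They
are not unique without a further condition \citep[Section 5.3]{AAS}. The following
condition involves only the coordinates.

\begin{definition}
Let $\bu^{(\tau)}$ solve \eqref{eq:linear} for each $\tau\in(0,1]$. This family is
\emph{Borel-admissible} if
$\bu^{(\tau)}_t=\int_0^\infty e^{-s}\widetilde\bb_t(\tau s)\,ds$, where each coordinate
$\widetilde\bb^v$ is real-analytic on $[0,T]\times[0,\infty)$ and bounded by
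$C_ve^{\theta_vs}$ for some $\theta_v<1$.
\end{definition}

\begin{theorem}\label{thm:equations}
Let $\bp\in\mathcal C$.
\begin{enumerate}
\item The family $\bu^{(\tau)}_t=\int_0^\infty e^{-s}\bb_t(\tau s)\,ds$ is the unique
Borel-admissible family of solutions of \eqref{eq:linear}. Its member $\bu=\bu^{(1)}$
satisfies $\bu_t=\E[\shexp(\bp|_{\W_{T-t}})]$.
\item Suppose that $\bu_t^\varnothing=\E[\exp\br{\bp}{\W_{T-t}}]$ does not vanish on
$[0,T]$. Then \eqref{eq:riccati} with $\tau=1$ has exactly one solution whose shuffle
exponential is the member $\tau=1$ of a Borel-admissible family. It is
$\bpsi_t=\log^{\sh}\bu_t$, for the continuous branch with
$\bpsi_T^\varnothing=\bp^\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\bb^v_t(s)=\nu_{T-t,s}(Q_ve^{\br{\bp}{\cdot}})$. Proposition~\ref{prop:exp} thus
gives the exponential bound, uniformly in $t$, and the formula for $\bu_t$.

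Let $\widetilde\bb$ have the regularity and growth required in the definition.
Integration by parts gives
\[
\int_0^\infty e^{-s}\int_0^{\tau s}\widetilde\bb_t(\sigma)\,d\sigma\,ds
=\tau\int_0^\infty e^{-s}\widetilde\bb_t(\tau s)\,ds .
\]
Write \eqref{eq:linear} and \eqref{eq:goursat} in integral form in $t$. By Fubini's
theorem and injectivity of the Laplace transform, the family associated with
$\widetilde\bb$ solves \eqref{eq:linear} for all $\tau\in(0,1]$ if and only if
$\widetilde\bb$ solves \eqref{eq:goursat}. We know that $\bb$ does. Any other analytic
solution has the same $t$-derivatives at $T$, and so equals $\bb$.

For the second point, let $\bpsi$ have $C^1$ coordinates. By (S1), the left-hand side of
\eqref{eq:linear} for $\shexp(\bpsi_t)$ is the shuffle product of $\shexp(\bpsi_t)$ with
the left-hand side of \eqref{eq:riccati}. Shuffle exponentials are invertible, so the two
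equations are equivalent. Finally, $\shexp(\bpsi_t)$ determines $\bpsi_t$ up to
$2\pi\ii\mathbb Z\,\varnothing$. Continuity and the terminal condition remove this
ambiguity.
\end{proof}

For $d=1$ and $\bp\in\mathcal B$, these are the solutions of \citet{AAS}. For general
$\bp\in\mathcal C$ we neither claim nor need convergence of $\br{\bu_t}{\X}$ or
$\br{\bpsi_t}{\X}$. In \eqref{eq:formula}, the pairing is taken before the integral in
$s$.

\section{Finite approximations}\label{sec:finite}

\subsection{A convergent scheme with a sharp rate}

Let $N$ be the largest of $2$ and the numbers $|w|_W$ with $\bp^w\neq0$. For $\eta>0$
define
\[
\pi_{k,M}=\frac1{k!}\int_0^{\eta M^{2/N}}e^{-s}s^k\,ds .
\]
This is the probability that a Poisson variable with mean $\eta M^{2/N}$ exceeds $k$.

\begin{theorem}\label{thm:rate}
Let $\bp\in\mathcal C$. There is $\eta_0=\eta_0(\bp,T)>0$ such that for all
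$\eta\in(0,\eta_0]$, $t\in[0,T]$ and $M\ge1$,
\[
\Big|\E\big[\exp\br{\bp}{\W_T}\,\big|\,\F_t\big]
-\sum_{k=0}^M\pi_{k,M}\br{\bu^{[k]}_t}{\W_t}\Big|\le C_t\exp(-cM^{2/N}).
\]
Here $c>0$ is deterministic, $C_t$ is almost surely finite, and neither depends on $M$.
\end{theorem}

\begin{proof}
Put $\X=\W_t$ and $B(s)=\br{\bb_t(s)}{\X}$. The exponent
$\br{\bp}{\X\otimes\Delta_{T-t,\zeta}\,y}$ is affine in $y$, and polynomial of degree at
most $N$ in $\zeta$. Its coefficient of $\zeta^N$ involves $\X$ only through the
deterministic coordinates $\X^{0\cdots0}$. Since $\nu_{1,1}$ has compact support and
finite order, \eqref{eq:scaling} and \eqref{eq:pairing} give
\[
|B(s)|\le C_\X\exp(\kappa|s|^{N/2}),\qquad s\in\C,
\]
with $\kappa=\kappa(\bp,T)>0$. Define $\eta_0$ by $\kappa(e\eta_0)^{N/2}=1/2$, and let
$R=\eta M^{2/N}$. Cauchy's inequality on the circle $|s|=eR$ gives
\[
|\br{\bu^{[k]}_t}{\X}|\,R^k/k!\le C_\X e^{M/2-k}.
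\]
So on $[0,R]$, the function $B$ differs from its Taylor polynomial of degree $M$ by at
most $C_\X e^{-M/2}$. The integral of that polynomial against $e^{-s}$ over $[0,R]$ is
the weighted sum in the statement. By Theorem~\ref{thm:main}, the remaining integral
$\int_R^\infty e^{-s}B(s)\,ds$ is $O(e^{-(1-\theta')R})$.
\end{proof}

The rate is measured in the number of terms; the size of $\bpsi^{[k]}$ may grow
exponentially with $k$. At $t=0$, the constants depend on $\bp$ only through $C_0$,
$\theta$, $N$, $\deg\bp$ and a bound on its coefficients. In particular they are uniform
over the functionals $\ii\lambda W_1^N$ with $\lambda\in[-1,1]$, where $d=T=1$. For these
functionals, $(\bu^{[k]}_0)^\varnothing$ is zero or a monomial in $\lambda$ of degree
$2k/N\le k$. The next proposition therefore shows that no choice of weights independent of
$\lambda$ improves the exponent $2/N$.

\begin{proposition}\label{prop:lower}
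Let $N\ge2$. There is $C$ such that every polynomial $q$ of degree at most $M$, where
$M\ge1$, satisfies
\[
\sup_{\lambda\in[-1,1]}\big|\E[e^{\ii\lambda W_1^N}]-q(\lambda)\big|\ge\exp(-CM^{2/N}).
\]
\end{proposition}

\begin{proof}
Let $J=2M$. The binomial formula gives $\sin^J(y/J)=\sum_jc_je^{\ii\lambda_jy}$, with
$\lambda_j\in[-1,1]$ and $\sum_j|c_j|=1$. This function vanishes to order $J>M$ at $0$,
so $\sum_jc_jq(\lambda_j)=0$. The supremum is thus at least $\E[\sin^J(W_1^N/J)]$.

The integrand is nonnegative. On the event $|W_1^N/J-\pi/2|\le J^{-1/2}$, it is at least
$(1-\frac1{2J})^J\ge\frac12$. This event occurs when $W_1$ lies in a certain subinterval
of $[0,(3J)^{1/N}]$ of length at least $cJ^{-1/2}$. Its probability is therefore at least
$\exp(-CJ^{2/N})$.
\end{proof}

\subsection{Failure of level truncation: a counterexample}

The usual numerical method discards all words longer than $M$ in the Riccati equation.
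Let $\Pi_M$ be the corresponding projection. Take $d=T=1$ and the functional
$-\lambda W_1^4$ with $\Re\lambda>0$, whose coefficient belongs to $\mathcal B$. For
$M\ge4$, the truncated equation is the finite-dimensional system
\begin{equation}\label{eq:trunc}
\dot\bpsi^M_t+\Pi_M\Big(\bpsi^M_t|_0+\frac12\bpsi^M_t|_{11}+\frac12(\bpsi^M_t|_1)^{\sh2}\Big)=0,
\qquad\bpsi^M_1=-24\lambda\cdot\mathbf{1111}.
\end{equation}

\begin{theorem}\label{thm:fail}
Let $\Lambda\subset\{\Re\lambda>0\}$ be open and nonempty. There is no sequence of levels
$M\to\infty$ along which, for every $\lambda\in\Lambda$, equation \eqref{eq:trunc} has a
solution on $[0,1]$ and
\[
\exp\big((\bpsi^M_0)^\varnothing\big)\longrightarrow\E[e^{-\lambda W_1^4}].
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

The theorem is compatible with good accuracy at moderate levels. It does not decide what
happens on sets with empty interior, such as the real axis.

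\section{The characteristic function in signature volatility models}\label{sec:vol}

Let $\bm\sigma_1,\dots,\bm\sigma_d\in T(\R^{d+1})$ be arbitrary, and consider
\[
\frac{dS_t}{S_t}=\sum_{i=1}^d\br{\bm\sigma_i}{\W_t}\,dW^i_t,\qquad
U_t=\sum_{i=1}^d\int_0^t\br{\bm\sigma_i}{\W_r}^2dr .
\]
This includes the finite-degree models of \citet{AG}. Put
\[
\bm v=\sum_{i=1}^d\bm\sigma_i^{\sh2}\otimes0,\qquad
\bl=\sum_{i=1}^d\Big(\bm\sigma_i\otimes i-\frac12\bm\sigma_i|_i\otimes0\Big)-\frac12\bm v,
\]
where $0$ and $i$ are letters.

\begin{corollary}
Let $\xi\in\R$ and $\Re\zeta\le0$. Let $\bb$ be associated with
$\bp=\ii\xi\bl+\zeta\bm v$. Then, for every $t\in[0,T]$,
\[
\E\big[\exp\big(\ii\xi\log(S_T/S_0)+\zeta U_T\big)\,\big|\,\F_t\big]
=\int_0^\infty e^{-s}\br{\bb_t(s)}{\W_t}\,ds,
\]
and the approximations of Theorem~\ref{thm:rate} converge to this value.
\end{corollary}

\begin{proof}
The shuffle identity gives $U_T=\br{\bm v}{\W_T}$. Converting It\^o integrals to
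Stratonovich integrals gives $\log(S_T/S_0)=\br{\bl}{\W_T}$. Finally,
$\Re\br{\bp}{\widehat{\mathbb H}_t}=\Re\zeta\,\br{\bm v}{\widehat{\mathbb H}_t}\le0$, so
$\bp\in\mathcal C$.
\end{proof}

No condition on parity, leading coefficients or correlations is needed. Since
$\mathcal B\subset\mathcal C$, formula \eqref{eq:formula} also covers the Laplace
arguments treated in \citet[Section 6]{AAS}, without the nonvanishing assumption made
there.

\appendix
\section{Proof of the failure of level truncation}\label{app}

For $\Re\lambda>0$ put $U(x,\lambda)=\E[e^{-\lambda(x+W_1)^4}]$. This function is even
and entire in $x$.

\begin{lemma}\label{lem:zeros}
For a dense set of $\lambda$, we have $U(0,\lambda)\ne0$, and the zeros of
$U(\cdot,\lambda)$ of smallest modulus form a single pair $\pm x_0$ of simple zeros.
\end{lemma}

\begin{proof}
Let $H(\beta,w)=\int_\R e^{-y^4-\beta y^2+wy}dy$. A change of variables for $\lambda>0$,
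followed by analytic continuation, gives
\[
U(x,\lambda)=(2\pi)^{-1/2}\lambda^{-1/4}e^{-x^2/2}\,
H\big(\tfrac12\lambda^{-1/2},\lambda^{-1/4}x\big).
\]
It thus suffices to find, in any open disc, a value of $\beta$ for which $H(\beta,\cdot)$
has the stated property. With primes denoting $w$-derivatives, we have
\begin{equation}\label{eq:pearcey}
\partial_\beta H=-H'',\qquad 4H'''+2\beta H'=wH .
\end{equation}
Shrink the disc so that $H(\beta,0)\neq0$ on it. As a function of $w^2$, $H$ is entire of
order at most $2/3$. It is nonconstant by \eqref{eq:pearcey}, so it has a zero by
Hadamard's theorem.

By Weierstrass preparation, we may shrink the disc again so that the zeros in some disc
$\{|w|<r\}$ form a nonempty finite family of holomorphic functions $w_j(\beta)$, pairwise
distinct and of constant multiplicity. Each multiplicity $k$ equals one. Otherwise $H''$
would vanish to order exactly $k-2$ and $\partial_\beta H$ to order at least $k-1$,
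contrary to \eqref{eq:pearcey}.

Along a zero $w=w_j(\beta)$, equations \eqref{eq:pearcey} give
\[
\dot w=\frac{H''}{H'},\qquad\frac{H'''}{H'}=-\frac\beta2,\qquad
\frac{H''''}{H'}=\frac w4-\frac\beta2\dot w .
\]
Differentiating the first identity, we obtain
\begin{equation}\label{eq:rayleigh}
\ddot w=\frac{\dot wH'''-H''''}{H'}-\dot w\,\frac{\dot wH''-H'''}{H'}
=-\dot w^3-\frac\beta2\dot w-\frac w4 .
\end{equation}
Up to normalization, this equation is due to \citet{HdV}.

Suppose that $|w_k|=|w_j|$ on an open set. Then $w_k=\gamma w_j$ for a constant $\gamma$
of modulus one, and \eqref{eq:rayleigh} gives $(\gamma^3-\gamma)\dot w_j^3=0$. If
$\dot w_j\equiv0$, then \eqref{eq:rayleigh} forces $w_j\equiv0$, which is excluded. Hence
$\gamma=\pm1$. So, outside a nowhere dense set of $\beta$, two of the $w_j$ have the same
modulus only if they are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
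Suppose that such a sequence exists. We show that the truncation forces one Taylor
coefficient of a logarithm to vanish, and that a dominant zero forbids this.

\emph{Step 1: an equation in $\lambda$.} The solution of \eqref{eq:trunc} stays in the
span of the words consisting of an even number of letters $1$. Identify the word of length
$k$ with $x^k/k!$, and write $\phi(r,x;\lambda)$ for the polynomial corresponding to
$\bpsi^M_{1-r}$. It is holomorphic in $\lambda\in\Lambda$ and solves
\[
\partial_r\phi=\tfrac12\Pi_M(\phi''+\phi'^2),\qquad\phi(0,x;\lambda)=-\lambda x^4.
\]
Here primes denote $x$-derivatives, and $\Pi_M$ discards degrees above $M$. By uniqueness,
$\phi(c^2r,cx;\lambda)=\phi(r,x;c^4\lambda)$ for real $c$ near $1$. Differentiate at
$c=1$, and write $\phi(1,x;\lambda)=\sum_{j\le\mu}c_j(\lambda)x^{2j}$ with
$\mu=\lfloor M/2\rfloor$. We obtain
\begin{equation}\label{eq:cj}
4\lambda\,\partial_\lambda c_j=2jc_j+(2j+2)(2j+1)c_{j+1}
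+4\sum_{\substack{k+l=j+1\\k,l\ge1}}kl\,c_kc_l,\qquad0\le j\le\mu,
\end{equation}
where $c_{\mu+1}=0$. The same scaling argument, applied to the heat equation, gives
\begin{equation}\label{eq:U}
4\lambda\,\partial_\lambda U=xU'+U''.
\end{equation}

\emph{Step 2: reconstruction from the constant term.} Put $\sigma=\sqrt\lambda$. For a
holomorphic function $f$ of $\sigma$, the only even power series in $x$ that solves
\eqref{eq:U} and equals $f$ at $x=0$ is
\[
U[f](x,\sigma)=\sum_{j\ge0}\frac{(2\sigma x^2)^j}{(2j)!}\,f^{(j)}(\sigma).
\]
By Cauchy's inequalities, this series is entire in $x$, and the map $f\mapsto U[f]$ is
continuous for locally uniform convergence. Also $U=U[U(0,\cdot)]$.

Let $U_M=U[e^{c_0}]$. The Taylor coefficients of $\log U_M$ at $x=0$ satisfy
\eqref{eq:cj} for every $j\ge0$, and the constant one is $c_0$. Equation number $j$
determines coefficient number $j+1$ from the preceding ones. By induction,
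\begin{equation}\label{eq:vanish}
\text{the coefficient of $x^{2\mu+2}$ in $\log U_M$ vanishes for every $\lambda\in\Lambda$.}
\end{equation}

\emph{Step 3: contradiction.} By Osgood's theorem, a pointwise convergent sequence of
holomorphic functions converges locally uniformly on a dense open set. Hence
$e^{c_0}\to U(0,\cdot)$ uniformly on some disc in $\Lambda$. Fix $\lambda$ in this disc
as in Lemma~\ref{lem:zeros}. By Step 2, $U_M(\cdot,\lambda)\to U(\cdot,\lambda)$ locally
uniformly on $\C$.

Regard these as functions of $\zeta=x^2$. Choose $r>|x_0|^2$ so that $x_0^2$ is the only
zero of the limit in $\{|\zeta|\le r\}$. By Hurwitz's theorem, for large $M$,
\[
\frac{\partial_\zeta U_M}{U_M}=\frac1{\zeta-\zeta_M}+h_M(\zeta),\qquad|\zeta|\le r,
\]
where $\zeta_M\to x_0^2$ and the $h_M$ are holomorphic and uniformly bounded. The
coefficient of $\zeta^\mu$ on the right is $-\zeta_M^{-\mu-1}+O(r^{-\mu})$. It is nonzero
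for large $M$, because $|x_0|^2<r$. This contradicts \eqref{eq:vanish}.
\end{proof}

\end{document}
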